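# A short proof that Hamiltonicity with bounded odd walk lengths is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Mari and Sandeep proved that, for every fixed odd $k$, it is NP-complete to decide whether the vertices of a graph can be arranged in a cycle or path so that consecutive vertices are joined by a walk of odd length at most $k$. We give a simpler proof. We attach a broom to all but one of the vertices of a bipartite graph, and a single short argument then handles cycles and both path variants. The proof also gives planarity and a smaller degree bound.

## 1. Introduction

Let $k\ge 1$ be odd and let $O_k=\{1,3,\dots,k\}$. For a finite simple graph $G$, let $G^{[k]}$ be the graph on $V(G)$ in which two distinct vertices are adjacent when they are joined in $G$ by a walk whose length lies in $O_k$. The three *$O_k$-Hamiltonian problems* ask, given $G$, whether $G^{[k]}$ has

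- a Hamiltonian cycle;
- a Hamiltonian path;
- a Hamiltonian path between two prescribed vertices.

All three are in NP, since $G^{[k]}$ can be computed from powers of the adjacency matrix.

If $G$ is bipartite, two vertices are adjacent in $G^{[k]}$ exactly when they lie in opposite colour classes and are at distance at most $k$. In this case $G^{[k]}$ is known as the *bipartite power* of $G$ [2].

### Previous work

Amarilli, Lombardo and Monet [1] introduced these problems for an arbitrary set of walk lengths. They classified the cycle problem except for the sets $O_k$ with $k\ge3$. Kumar, Mari and Sandeep settled this case, as the main result of their paper.

**Theorem** (Kumar, Mari and Sandeep [4, Section 3.1]). *For every fixed odd $k\ge1$, all three $O_k$-Hamiltonian problems are NP-complete. They remain so on connected bipartite graphs of maximum degree at most $2(k+1)$ for cycles, and at most $2(k+1)+1$ for both path variants.*

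To our knowledge, theirs is the only previous proof. It replaces each edge of a grid graph by a path and each vertex by a class of twins. It groups the new vertices into blocks and determines which blocks are adjacent in the power, using a quotient graph and a four-case distance estimate. A counting lemma then forces each block to be visited consecutively. Cycles and paths use different source problems, and paths need modified endpoint blocks and their own correctness argument.

### What is new

We give a shorter proof of a stronger statement.

**Theorem 1.** *For every fixed odd $k\ge1$, all three $O_k$-Hamiltonian problems are NP-complete, under many-one reductions, on connected planar bipartite graphs of maximum degree at most $\max\{4,(k+3)/2\}$.*

Since $\max\{4,(k+3)/2\}\le 2(k+1)$, this contains the theorem above in full.

Our reduction leaves the source graph intact and only attaches pendant trees. We do not need to describe the power, or to force any set to be visited consecutively. Apart from bipartiteness, the only non-adjacencies we use are those at the leaves of a long broom, and these are immediate. One construction and one converse argument serve all three problems.

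Sections 2 and 3 contain the whole proof. The appendix, which is not needed for Theorem 1, shows that a small change lowers the degree bound to $4$ for every $k$.

We use one external result. A *grid graph* is a finite induced subgraph of the square lattice $\mathbb Z^2$, so it is planar and bipartite.

**Fact.** *Hamiltonian Cycle is NP-complete on grid graphs* (Itai, Papadimitriou and Szwarcfiter [3]), *even on those of maximum degree at most $3$* (Papadimitriou and Vazirani [5]).

Three ideas come from earlier work. Pendant paths appear in the hardness proof for Hamiltonian squares [6]. Twins with a small common neighbourhood are the forcing device of [4]. Following a Hamiltonian path and then returning along it to collect leftover vertices is used in [1] for the length set $\{2\}$.

## 2. The construction

Let $k=2m+1\ge3$. Let $F$ be a connected bipartite graph with colour classes $A$ and $B$, where $|A|=n+1$ and $|B|=n$. Suppose that $A$ contains two distinct vertices $s,t$ of degree one. Every Hamiltonian path of $F$ then has ends $s$ and $t$.

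A *broom* is a path with a set of leaves attached at one end. We obtain $G$ from $F$ by attaching disjoint brooms as follows.

- **At each $b\in B$**, attach a path $b=p_0,p_1,\dots,p_{k-2}$, and a set $L_b$ of $m+1$ leaves adjacent to $p_{k-2}$. Split the vertices of this path into two sets of size $m$:
$$P_b=\{p_1,p_3,\dots,p_{k-2}\},\qquad Q_b=\{p_0,p_2,\dots,p_{k-3}\}.$$
- **At each $a\in A\setminus\{t\}$**, attach a new neighbour $a'$, and a set $L_a$ of $m+1$ leaves adjacent to $a'$.

For $k=5$, an edge $ab$ of $F$ with its two brooms looks like this:

```
      o                               o
       \                             /
L_a   o--a'--a======b--p1--p2-----p3--o   L_b
       /                             \
      o                               o
```

Put $H=G^{[k]}$. Both $G$ and $H$ are bipartite, with colour classes
$$X=A\cup\bigcup_{b\in B}P_b\cup\bigcup_{a\in A\setminus\{t\}}L_a,\qquad
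Y=\{a':a\in A\setminus\{t\}\}\cup\bigcup_{b\in B}Q_b\cup\bigcup_{b\in B}L_b .$$
Comparing these term by term gives $|X|=|Y|+1$. We need two observations about $H$.

**(1)** *For $b\in B$, every vertex of $L_b$ has neighbourhood exactly $P_b\cup N_F(b)$ in $H$.*

Indeed, such a leaf is at distance $k-1$ from $b$. Inside its broom it is therefore adjacent in $H$ to precisely the vertices of $P_b$. Outside its broom, the only vertices within distance $k$ are those of $N_F(b)$, at distance exactly $k$.

**(2)** *If $ab\in E(F)$ with $a\in A\setminus\{t\}$, then $L_a\cup\{a\}$ is completely joined to $Q_b\cup\{a'\}$ in $H$.*

Indeed, the first set lies in $X$, within distance $2$ of $a$. The second lies in $Y$, within distance $k-2$ of $a$.

Fix a leaf $z\in L_s$. Deleting a leaf changes no other distance, so $H-z=(G-z)^{[k]}$.

**Proposition 2.** *The following are equivalent:*

- (a) *$F$ has a Hamiltonian path;*
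- (b) *$H$ has a Hamiltonian path from $s$ to $z$;*
- (c) *$H$ has a Hamiltonian path;*
- (d) *$H-z$ has a Hamiltonian cycle.*

**Proof.** *(a) implies (b), (c) and (d).* Let $s=a_0,b_1,a_1,\dots,b_n,a_n=t$ be a Hamiltonian path of $F$. For $1\le i\le n$, choose two paths in $H$.

- By (1), there is a path $U_i$ with vertex set $L_{b_i}\cup P_{b_i}$ and both ends in $L_{b_i}$.
- By (2), there is a path $R_i$ that alternates between the two $(m+1)$-sets $Q_{b_i}\cup\{a'_{i-1}\}$ and $L_{a_{i-1}}$, covers both, starts at $b_i$, and ends in $L_{a_{i-1}}$. Choose $R_1$ to end at $z$.

Now go out and come back:
$$a_0\,U_1\,a_1\,U_2\,\cdots\,U_n\,a_n\;R_n\,R_{n-1}\cdots R_1 .$$
This sequence lists every vertex of $G$ exactly once. The steps into and out of each $U_i$ are edges of $H$ by (1). The step from $a_n$ to $b_n$ is an edge of $F$. For $i\ge2$, the step from $R_i$ to $R_{i-1}$ goes from $L_{a_{i-1}}$ to $b_{i-1}$, so it is an edge of $H$ by (2). This proves (b) and (c).

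The vertex before $z$ lies in $Q_{b_1}\cup\{s'\}$, so by (2) it is adjacent to $s$. Deleting $z$ and closing the path gives (d).

*Each of (b), (c) and (d) implies (a).* Let $W$ be a Hamiltonian path of $H$ or a Hamiltonian cycle of $H-z$. Every vertex of $Y$ has two neighbours on $W$. For a path, this holds because $|X|=|Y|+1$ forces both ends into $X$.

Fix $b\in B$. The subgraph of $W$ induced by $L_b\cup P_b$ is a disjoint union of paths, each alternating between $L_b$ and $P_b$. Since $|L_b|>|P_b|$, one of these paths, possibly a single vertex, begins and ends in $L_b$. Call it $W_b$. As $L_b\subseteq Y$, exactly two edges of $W$ leave $W_b$. By (1), both go to $N_F(b)$.

The paths $W_b$, for $b\in B$, together with the edges of $W$ leaving them, form a subgraph of $W$. This subgraph is proper, since it misses $B$. It is therefore a disjoint union of paths.

Contract each $W_b$ to one vertex and name that vertex $b$. The result is a disjoint union of paths in $F$ in which every $b\in B$ has degree two, so it has $2n$ edges. Since $F$ has $2n+1$ vertices, it is a Hamiltonian path of $F$. ∎

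## 3. Proof of Theorem 1

We reduce from Hamiltonian Cycle on a grid graph $F_0$ of maximum degree at most $3$. We may assume that $F_0$ is 2-connected and has colour classes of equal size. Otherwise it is not Hamiltonian, and we output $K_{1,3}$, which is a no-instance of all three problems for every odd $k$.

The lexicographically least vertex of $F_0$ has degree exactly two. Split it into two leaves $s$ and $t$, one for each incident edge. The resulting graph $F$ is planar and satisfies the assumptions of Section 2. It has a Hamiltonian path if and only if $F_0$ has a Hamiltonian cycle.

Output the following instances.

| | cycle | path | path with prescribed ends |
|---|---|---|---|
| $k=1$ | $F_0$ | $F$ | $(F,s,t)$ |
| $k\ge3$ | $G-z$ | $G$ | $(G,s,z)$ |

Correctness is immediate for $k=1$, and is Proposition 2 for $k\ge3$. The graph $G$ has $2n(k+1)+1$ vertices and is constructed in polynomial time.

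Both $G$ and $G-z$ arise from $F$ by attaching pendant trees, so they are connected, planar and bipartite. Each vertex of $F$ gains at most one neighbour, so it has degree at most $4$. Each new vertex has degree at most $m+2=(k+3)/2$. ∎

**Remark.** The refinement [5] only improves the degree bound. Starting from arbitrary grid graphs [3], as in [4], the same proof gives maximum degree at most $4$ for $k=1$, and at most $\max\{5,(k+3)/2\}$ for $k\ge3$. These bounds already imply the theorem of [4].

## Appendix. Maximum degree four for every $k$

**Theorem 3.** *For every fixed odd $k\ge1$, all three $O_k$-Hamiltonian problems are NP-complete on connected planar bipartite graphs of maximum degree at most $4$.*

**Proof.** By Theorem 1 we may assume $k=2m+1\ge3$. We replace each set of leaves by a comb.

For $v\in V(F)\setminus\{t\}$, let $c_1$ be the vertex to which $L_v$ was attached. Delete those leaves. Attach instead a path $c_1,y_1,c_2,y_2,\dots,c_m,y_m$, and a leaf $x_j$ at each $c_j$. Redefine
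$$L_v=\{x_1,y_1,\dots,x_m,y_m\},$$
and, if $v\in B$, add $c_2,\dots,c_m$ to $P_v$. Let $z$ be the leaf $x_1$ in the comb of $s$. All vertices outside $F$ now have degree at most $3$. By Section 3, it suffices to check that Proposition 2 still holds.

Each gadget has gained $m-1$ vertices of each colour, so we still have $|X|=|Y|+1$ and $|L_b|>|P_b|$. Every vertex of $L_b$ lies in $Y$, at distance at least $k-1$ from $b$, so its $H$-neighbours lie in $P_b\cup N_F(b)$. The converse argument of Proposition 2 therefore applies unchanged.

For the forward direction, consider one comb. Let $u_1,\dots,u_m$ be vertices outside it, at distances $2m,2m-2,\dots,2$ from $c_1$, respectively. Then
$$u_1,y_1,u_2,y_2,\dots,u_m,y_m,\;c_m,x_m,c_{m-1},x_{m-1},\dots,c_1,x_1 \tag{$*$}$$
is a path in $H$, because consecutive vertices are at distance $k$, $k-2$, $1$ or $3$.

Let $s=a_0,b_1,a_1,\dots,b_n,a_n=t$ be a Hamiltonian path of $F$. For each $i$, write $p_0,\dots,p_{k-2}$ for the path attached at $b_i$, and define two paths of the form $(*)$.

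- $S_i$ uses the comb of $b_i$, with $(u_1,\dots,u_m)=(a_{i-1},p_1,p_3,\dots,p_{k-4})$. When $k=3$, this list is just $a_{i-1}$. The path starts at $a_{i-1}$ and ends at distance $k$ from $a_i$.
- $T_i$ uses the comb of $a_{i-1}$, with $(u_1,\dots,u_m)=(p_{k-3},p_{k-5},\dots,p_0)$. The path starts at distance $k-2$ from $a_i$ and ends at distance $2$ from $a_{i-1}$.

Hence $S_1\cdots S_n\,t\,T_n\cdots T_1$ is a Hamiltonian path of $H$ from $s$ to $z$. Its second-to-last vertex is $s'$, which is adjacent to $s$. So $H-z$ has a Hamiltonian cycle. ∎
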